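\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Single-particle Green's function of the Calogero-Sutherland model\\
at arbitrary coupling and statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The advanced single-particle Green's function of the Calogero-Sutherland model
(CSM) has been known only at rational coupling $\lambda$ and statistical angle
$\Theta=\pm\pi\lambda$, where its closed form was partly conjectural. We obtain
it for every $\lambda>0$ and every $\Theta$, bosons and fermions included. At
finite particle number, the matrix element of the field between any two
eigenstates is shown to be a determinant. When the particle is added to the
ground state, it reduces to a product times a single sum. From this we prove
that the thermodynamic limit exists, and we compute it. The spectral measure is
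absolutely continuous apart from a sharp particle branch, which is present only
for $\Theta=\pm\pi\lambda$. At rational $\lambda$ the result proves the
contour-integral formula conjectured by Serban, Lesage and Pasquier.
\end{abstract}
\maketitle

\section{Introduction}

The Calogero-Sutherland model \cite{calogero,sutherland} (CSM) is one of the few
interacting gases for which dynamical correlations can be written down
explicitly. The first results came from random matrix theory. Simons, Lee and
Altshuler \cite{sla} found the density correlations at the couplings
$\lambda=1/2$ and $2$, and Haldane and Zirnbauer \cite{hz} found the retarded
single-particle Green's function at $\lambda=2$. Jack polynomial methods extended
both to all integral and rational couplings \cite{forr,lps,ha}. In these problems
the form factors are products, already at finite particle number.

The advanced Green's function, which describes the addition of a particle, is
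harder because its form factors are not products. Zirnbauer and Haldane
\cite{zh} (ZH) computed it at $\lambda=1/2,1,2$ by supersymmetry and proposed a
formula for integral $\lambda$. Serban, Lesage and Pasquier \cite{slp} (SLP)
confirmed that formula and treated $\lambda=p/q$. They expressed the form factor
as a multiple sum, which becomes a $(q-1)$-fold integral of a $p$-fold derivative
in the thermodynamic limit. They conjectured that this equals a single contour
integral, and established the equality for $q=1$. Later work has added spin
\cite{nakai}, and static density correlations have recently been obtained at all
real couplings \cite{an}. To our knowledge, Ref.~\cite{slp} remains the most
general result on the advanced function of the spinless model. It does not cover
irrational $\lambda$. It also ties the statistics to the coupling, so that bosons
are covered only at even integral $\lambda$.

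In this paper we remove both restrictions and prove the SLP conjecture. We also
obtain the form factors between two arbitrary excited states.

Several ingredients are borrowed. Our determinant is built from the Hua-Kadell
integral \cite{kadell93}. Determinants are familiar from the form factors of the
delta-function Bose gas \cite{kks}, and from the inverse Pieri formula of
Lassalle and Schlosser \cite{ls}. The reduction to a single sum uses a
hypergeometric transformation of the Sears type studied by Rains \cite{rains}; we
derive the case needed. Organizing a form factor sum by excitations at the two
Fermi points follows Kitanine {\it et al.} \cite{kkmst}. The limit is controlled
by theorems of Kerov, Okounkov, Olshanski and Borodin \cite{kerov,koo,oo98,bo}.

Sects.~\ref{sec:csm} and \ref{sec:psi} define the model and the field operators,
and Sect.~\ref{sec:res} states the results. The finite-size formulas are derived
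in Sects.~\ref{sec:det} and \ref{sec:sum}, and the thermodynamic limit is taken in
Sect.~\ref{sec:lim}. Appendix A states the published results we use. Appendix B
contains the estimates needed at rational coupling.

\section{The Calogero-Sutherland Model}
\label{sec:csm}

In units $\hbar=m=1$, the Hamiltonian on a ring of length $L$ is
\[
H_{\rm CS}=-\frac12\sum_i\frac{\partial^2}{\partial x_i^2}
+\sum_{i<j}\frac{\lambda(\lambda-1)}{{\rm d}(x_i-x_j)^2},\qquad
{\rm d}(x)=\frac L\pi\sin\frac{\pi x}{L},
\]
with wavefunctions vanishing as $|x_i-x_j|^\lambda$, $\lambda>0$. Put
$\theta_j=2\pi x_j/L$ and $z_j=e^{i\theta_j}$. For $n$ particles,
$\langle\cdot\rangle_n$ denotes the normalized average with weight
$\prod_{i<j}|z_i-z_j|^{2\lambda}\prod_j d\theta_j/2\pi$. The total mass of this
weight is ${\cal N}_n=\Gamma(1+n\lambda)/\Gamma(1+\lambda)^n$.

Eigenstates are labelled by signatures, i.e.\ integer sequences
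$\kappa=(\kappa_1\ge\dots\ge\kappa_n)$, or by the pseudo-momenta
\[
k_j=\kappa_j+\tfrac12\lambda(n+1-2j).
\]
Let $P_\kappa$ be the monic Jack polynomial with Macdonald parameter $1/\lambda$,
extended to signatures by $P_{\kappa+1}=z_1\cdots z_nP_\kappa$, and let
$\Phi_\kappa=P_\kappa/P_\kappa(1^n)$. Consider symmetric wavefunctions that
acquire the phase $e^{-2\pi i\alpha}$ under $x_j\to x_j+L$. An orthonormal
eigenbasis is \cite{sutherland,mac}
\[
\Psi_\kappa=\Big(\frac{D_n(\kappa)}{L^n{\cal N}_n}\Big)^{1/2}
e^{-i\alpha\sum_j\theta_j}\,\Phi_\kappa(z)\prod_{i<j}|z_i-z_j|^\lambda ,
\]
where
\begin{equation}
D_n(\kappa)=\prod_{i<j}\frac{w(k_i-k_j)}{w(\lambda(j-i))},\qquad
w(x)=\frac{x\,\Gamma(x+\lambda)}{\Gamma(x+1-\lambda)} .
\label{D}
\end{equation}
Momentum and energy are
\begin{equation}
Q=\frac{2\pi}{L}\sum_j(k_j-\alpha),\qquad
E=\frac{2\pi^2}{L^2}\sum_j(k_j-\alpha)^2 .
\label{QE}
\end{equation}
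The labels $(\kappa,\alpha)$ and $(\kappa+1,\alpha+1)$ describe the same state.

We write $(a)_l=\Gamma(a+l)/\Gamma(a)$ and
$[a]_\kappa=\prod_i(a-\lambda(i-1))_{\kappa_i}$. For a partition, $|\kappa|$ is
the number of boxes and $\kappa'$ is the transpose. The box $(i,j)$ has content
$c=j-1-\lambda(i-1)$, so that $[a]_\kappa=\prod(a+c)$. The two hook products are
\[
h_\kappa=\prod_{(i,j)\in\kappa}\big(\kappa_i-j+\lambda(\kappa'_j-i)+1\big),\qquad
h'_\kappa=\prod_{(i,j)\in\kappa}\big(\kappa_i-j+\lambda(\kappa'_j-i)+\lambda\big).
\]

\section{Anyon Field Operators}
\label{sec:psi}

From now on $n=N+1$. We take the $N$-particle wavefunctions to be periodic and
give the $(N+1)$-particle wavefunctions the twist $\alpha$. The annihilation
operator is defined by
\[
(\psi_x\Psi)(x_1,\dots,x_N)=\sqrt{n}\,\Psi(x,x_1,\dots,x_N),\qquad x<x_j<x+L,
\]
continued periodically. The result jumps in phase by $\Theta=2\pi\alpha$ when a
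particle crosses $x$, so $\Theta$ (mod $2\pi$) is the statistical angle. Bosons
have $\Theta=0$ and fermions $\Theta=\pi$. The anyons of Refs.~\cite{zh,slp}
have $\Theta=\pm\pi\lambda$, the two signs being mirror images of each other.

Let $\mu$ label an $N$-particle state, with pseudo-momenta $m_1,\dots,m_N$. Up to
a phase independent of the states,
\begin{equation}
\langle\mu|\psi_0|\kappa\rangle=
\Big(\frac{n\,{\cal N}_N}{L\,{\cal N}_n}D_N(\mu)D_n(\kappa)\Big)^{1/2}I(\mu,\kappa),
\qquad
I(\mu,\kappa)=\big\langle\overline{\Phi_\mu(z)}\,U_{A,B}(z)\,\Phi_\kappa(1,z)\big\rangle_N ,
\label{I}
\end{equation}
where
\[
U_{A,B}(z)=\prod_{j=1}^N(1-z_j)^A(1-1/z_j)^B,\qquad
A=\frac\lambda2-\alpha,\quad B=\frac\lambda2+\alpha .
\]
Thus $B=\lambda-A$, and $I$ is an entire function of $A$. Identities for $I$ may
therefore be proved at generic $A$.

Let $|0\rangle$ be the $N$-particle ground state, $E_0$ its energy, $\rho_0=N/L$
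and $v_s=\pi\lambda\rho_0$. Measuring energy from the chemical potential
$v_s^2/2$, we define the advanced Green's function by
\[
G_{\rm p}(x;t)=e^{iv_s^2t/2}\langle0|\psi_x(t)\psi_0^\dagger(0)|0\rangle
=\int e^{iQx-i\omega t}\,dS_N(Q,\omega).
\]
The spectral measure $S_N$ assigns to each state $\kappa$ the weight
$W(\kappa)=|\langle0|\psi_0|\kappa\rangle|^2$, placed at its momentum $Q$ and at
$\omega=E-E_0-v_s^2/2$.

\section{Statement of result}
\label{sec:res}

Results 1--3 hold for all $\lambda>0$ and all $\Theta$.

\medskip\noindent{\bf Result 1 (arbitrary states).}
Let $f(x)=\Gamma(x+\lambda/2)/\Gamma(x+1-\lambda/2)$. Let $J_i$ be the finite
progression with unit step from $k_{i+1}+\lambda/2$ to $k_i-\lambda/2$. Then
\begin{equation}
I(\mu,\kappa)=R_N\,\frac{\det(T_{ij})_{i,j=1}^N}{\prod_{i<j}(m_j-m_i)}
\prod_{1\le a<b\le n}\frac{\Gamma(k_a-k_b+1-\lambda)}{\Gamma(k_a-k_b+\lambda)},
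\label{res1}
\end{equation}
where
\begin{align*}
T_{ij}&=\sum_{s\in J_i}\frac{\lambda}{(s-m_j+A)(s-m_j-B)}
\prod_{a=1}^nf(|s-k_a|)\prod_{b=1}^N\frac{\Gamma(s-m_b+1-B)}{\Gamma(s-m_b+A)},\\
R_N&=\frac{\Gamma(n\lambda)}{\Gamma(\lambda)^n}\prod_{j=0}^{N-1}
\frac{\Gamma(\lambda+j\lambda)\Gamma(1+j\lambda)}{\Gamma(1+B+j\lambda)\Gamma(-B-j\lambda)} .
\end{align*}
All singularities of (\ref{res1}) in $A$ are removable.

\medskip\noindent{\bf Result 2 (ground state).}
Expand $\Phi_\kappa(z,1^N)=\sum_l\phi_lz^l$. Then
\begin{align}
I(0,\kappa)={}&(-1)^{\kappa_2+\dots+\kappa_N}\prod_{j=1}^N
\frac{\Gamma(1+\lambda j)\,\Gamma(1+\lambda(j-1))}
{\Gamma(1+A+\kappa_j+\lambda(N-j))\,\Gamma(1+B-\kappa_{j+1}+\lambda(j-1))}\nonumber\\
&\times\sum_{l=\kappa_n}^{\kappa_1}(-1)^l\phi_l\,(A+l)_{\kappa_1-l}\,(B-l)_{l-\kappa_n}.
\label{res2}
\end{align}
The sum equals $\Gamma(A+\kappa_1)\Gamma(B-\kappa_n)K$, where
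\begin{equation}
K=\sum_{l\in\mathbb Z}\frac{(-1)^l\,\phi_l}{\Gamma(A+l)\,\Gamma(B-l)} .
\label{K}
\end{equation}

\medskip
To state the thermodynamic limit we must allow for infinitely many particles and
holes accumulating at each Fermi point. Let $\Omega$ be the Thoma simplex, the
compact set of sequences $a_1\ge a_2\ge\dots\ge0$ and $b_1\ge b_2\ge\dots\ge0$
with $\sum_i(a_i+b_i)\le1$. A point of $\Omega$ and a scale $\xi>0$ determine
particle and hole velocities, in units of $v_s$,
\[
v_i=1+2\xi a_i,\qquad \bar v_j=1-2\lambda\xi b_j .
\]
We encode them in a measure of mass $2\xi$ on the velocity axis,
\begin{equation}
\sigma(du)=\sum_i{\bf 1}_{[1,v_i]}\,du+\frac1\lambda\sum_j{\bf 1}_{[\bar v_j,1]}\,du
+2\xi\Big(1-\sum_i(a_i+b_i)\Big)\delta_1(du).
\label{sigma}
\end{equation}
Let ${\cal Z}_A$ be the limiting z-measure on $\Omega$ with $z=z'=A$ and Jack
parameter $\lambda$ \cite{kerov,bo}. It is the probability measure with the
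explicit moments (\ref{moments}). Put
\[
\Pi_A(d\sigma)={\bf 1}_{\{\bar v_1>0\}}\,
\frac{\xi^{A^2/\lambda-1}\,d\xi}{\lambda\,\Gamma(1+A^2/\lambda)}\,d{\cal Z}_A .
\]
An excited state is described by a pair $\sigma_+,\sigma_-$, the second
referring to the left half of the pseudo-Fermi sea after reflection. To such a
pair we attach
\begin{align}
Q&=v_s\Big(2\xi_+-2\xi_-+\frac{A-B}{\lambda}\Big),\qquad
\omega=v_s^2\int u\,(\sigma_++\sigma_-)(du),\label{Qw}\\
X&=\exp\Big[(\lambda-1+2B)\int\frac{\sigma_+(du)}{1+u}
+(\lambda-1+2A)\int\frac{\sigma_-(du)}{1+u}
-2\lambda\iint\frac{\sigma_+(du)\sigma_-(du')}{(u+u')^2}\Big],\label{X}
\end{align}
and the number $K$ of (\ref{K}), formed with the Fourier coefficients of
\begin{equation}
\sum_l\phi_lz^l=\exp\Big[\lambda\int\frac{\sigma_+(du)}{y-u}
-\lambda\int\frac{\sigma_-(du)}{y+u}\Big],\qquad y=\frac{z+1}{z-1},\quad |z|=1.
\label{phi}
\end{equation}
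Finally, let
\[
C_A=\lim_{N\to\infty}(\lambda N)^{-AB/\lambda}C_{A,N},\qquad
C_{A,N}=\prod_{j=1}^{N-1}\frac{\Gamma(1+\lambda+j\lambda)\Gamma(1+j\lambda)}
{\Gamma(1+A+j\lambda)\Gamma(1+B+j\lambda)} .
\]
The limit exists because the $j$th factor is $1+AB/(j\lambda)+O(j^{-2})$.

\medskip\noindent{\bf Result 3 (thermodynamic limit).}
Let $N\to\infty$ at fixed $\rho_0$. Then $S_N$ converges on continuous functions
of compact support, and $G_{\rm p}$ converges as a tempered distribution to
$G_{\rm p}^{(1)}+G_{\rm p}^{(2)}$, where
\begin{align}
G_{\rm p}^{(1)}&=\frac{v_s}{2\pi}\int_1^\infty\Big(\frac{v-1}{v+1}\Big)^{\lambda-1}
\big(\epsilon_+e^{-iv_svx}+\epsilon_-e^{iv_svx}\big)e^{-iv_s^2(v^2-1)t/2}\,dv,
\label{G1}\\
G_{\rm p}^{(2)}&=\rho_0\,\Gamma(1+\lambda)^3
\sum_{A\in\frac{\pi\lambda-\Theta}{2\pi}+\mathbb Z}C_A^2
\iint X\,K^2\,e^{iQx-i\omega t}\;\Pi_A(d\sigma_+)\,\Pi_{\lambda-A}(d\sigma_-).
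\label{G2}
\end{align}
Here $\epsilon_\pm=1$ if $\Theta\equiv\pm\pi\lambda$ (mod $2\pi$), and
$\epsilon_\pm=0$ otherwise. Only finitely many $A$ contribute to a bounded region
of the $(Q,\omega)$ plane. The spectral measure of $G_{\rm p}^{(2)}$ is absolutely
continuous in that plane.

\medskip\noindent{\bf Result 4 (rational coupling).}
Let $\lambda=p/q$ in lowest terms and $\Theta=\pi\lambda$. Then
\begin{equation}
G_{\rm p}^{(2)}=C\int|F^{(0)}|^2\,|F^{(1)}|^2\,e^{iQx-i\omega t}
\prod_{i=0}^qdv_i\prod_{j=1}^pd\bar v_j ,
\label{res4}
\end{equation}
integrated over $v_0<-1<\bar v_1<\dots<\bar v_p<1<v_q<\dots<v_1$. Here
\begin{align*}
|F^{(0)}|^2&=\frac{\prod_{i<j}|v_i-v_j|^{2\lambda}\prod_{i<j}|\bar v_i-\bar v_j|^{2/\lambda}}
{\prod_i(v_i^2-1)^{1-\lambda}\prod_j(1-\bar v_j^2)^{1-1/\lambda}\prod_{i,j}(v_i-\bar v_j)^2},\\
F^{(1)}&=(\lambda-1)\oint\frac{dy}{2\pi i}\,
\frac{\prod_{j=1}^p(y-\bar v_j)}{\prod_{i=0}^q(y-v_i)^\lambda},\qquad
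C=\frac{\rho_0\,\lambda^{1-pq}\,\Gamma(\lambda)^q\,\Gamma(1/\lambda)^p}
{2\prod_{j=1}^p\Gamma(j/\lambda)^2\prod_{i=1}^{q-1}\Gamma(-i\lambda)^2},
\end{align*}
and the contour encloses $v_1,\dots,v_q$ but not $v_0$. Momentum and frequency are
$Q=v_s(\sum v_i-\lambda^{-1}\sum\bar v_j)$ and
$\omega=\frac12v_s^2[\sum(v_i^2-1)-\lambda^{-1}\sum(\bar v_j^2-1)]$.

\medskip
Result 4 is the formula conjectured in Eqs.~(24)--(29) of Ref.~\cite{slp}, with
the same constant. On the elementary term we differ from SLP, who write it with
both directions of motion. By (\ref{G1}), both occur only at integral $\lambda$.

At $\lambda=2$ and at $\lambda=1/2$ one has $C(\lambda-1)^2=v_s/8\pi$. The first
case reproduces ZH, including their normalization. In the second, moving the
contour onto the cut ending at $v_0$ gives $1/\pi$ times their integral. Both
terms of their $\lambda=1/2$ formula then equal the sum of our results for
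$\Theta=\pi/2$ and $\Theta=-\pi/2$.

\section{Form Factors as Determinants}
\label{sec:det}

The Hua-Kadell integral evaluates matrix elements of $U$ when its two exponents
add up to $\lambda-1$. We therefore write $U_{A,B}=U_{A-1,B}\prod_j(1-z_j)$.

Let $\nu$ be a signature of length $N$ with pseudo-momenta $s_i$. On the circle
$\overline{\Phi_\mu}=\Phi_{\mu^*}$, where $\mu^*_i=-\mu_{N+1-i}$.
Eqs.~(\ref{morris}) and (\ref{hua}) give
\begin{equation}
\big\langle\overline{\Phi_\mu}\,U_{A-1,B}\,\Phi_\nu\big\rangle_N=r_N\prod_{i=1}^NY(s_i),
\qquad Y(s)=\prod_{b=1}^N\frac{\Gamma(s-m_b-B)}{\Gamma(s-m_b+A)},
\label{HK}
\end{equation}
with $r_N$ independent of $\mu$ and $\nu$. This is immediate if $\mu^*$ and $\nu$
are partitions. Negative entries are removed by absorbing powers of
$\prod_jz_j^{-1}$ into $U$. Each power shifts $(A,B)$ to $(A-1,B+1)$, up to a
sign, and leaves the arguments of the gamma functions unchanged. Setting
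$\mu=\nu=0$, where the product telescopes, we find
$r_N=R_N\Gamma(\lambda)^n/\Gamma(n\lambda)$.

Now expand $\Phi_\kappa(1,z)$ by the branching rule (\ref{branch}). Multiply each
$\Phi_\nu$ by $\prod_j(1-z_j)$ using the Pieri rule (\ref{pieri}), and apply
(\ref{HK}). The Vandermonde factor $\Delta(s)$ of the branching rule cancels the
denominator of the Pieri rule. What remains is
\[
\sum_{e\in\{0,1\}^N}(-1)^{|e|}\Delta(s+\lambda e)\prod_iY(s_i+e_i)
=\det\big[s_i^{N-j}Y(s_i)-(s_i+\lambda)^{N-j}Y(s_i+1)\big],
\]
by linearity of the determinant in its rows.

We replace the monomials $s^{N-j}$ by the polynomials
$\pi_j(s)=\prod_{b\ne j}(s-m_b-B)$. Evaluation at $s_i=m_i+B$ shows that this
multiplies the determinant by $\prod_{i<j}(m_j-m_i)$. Since
$\pi_j(s+\lambda)=\prod_{b\ne j}(s-m_b+A)$, the new entries are
\[
\pi_j(s)Y(s)\Big(1-\frac{s-m_j-B}{s-m_j+A}\Big)
=\frac{\lambda}{(s-m_j+A)(s-m_j-B)}\prod_b\frac{\Gamma(s-m_b+1-B)}{\Gamma(s-m_b+A)} .
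\]
In (\ref{branch}) the $s_i$ run independently over $J_i$, with weights
$\prod_af(|s_i-k_a|)$. The sum over $s_i$ can thus be carried out inside row $i$.
This proves Result 1.

\section{Reduction to a Single Sum}
\label{sec:sum}

For $\mu=0$ there is a duality that exchanges the $N$ integrated variables with
the single fixed one. Let $\kappa$ be a partition with at most $n$ parts, and
define
\[
{\cal F}_\kappa(u,v;g)=\sum_{\rho\subset\kappa}(-1)^{|\rho|}\binom\kappa\rho
\frac{[u]_\rho[v]_\rho}{[n\lambda]_\rho[g]_\rho}.
\]
The binomial formula (\ref{binom}) and the evaluation (\ref{eval}) imply
\[
\Phi_\kappa(t_1,\dots,t_m,1^{n-m})=\sum_\rho(-1)^{|\rho|}\binom\kappa\rho
\frac{[m\lambda]_\rho}{[n\lambda]_\rho}\,\Phi_\rho(1-t_1,\dots,1-t_m).
\]
We apply the Selberg average ${\cal E}^{(m)}_{a,b}$ of (\ref{kadell}). The
reflection $t\to1-t$ replaces $a$ by $b-a$, so
\begin{equation}
{\cal E}^{(m)}_{a,b}\,\Phi_\kappa(t,1^{n-m})={\cal F}_\kappa(m\lambda,b-a;b).
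\label{EF}
\end{equation}
Both sides are rational in $a$ and $b$, so no convergence condition is needed.

The duality is the identity
\begin{equation}
[g]_\kappa\,{\cal F}_\kappa(u,v;g)=[g']_\kappa\,{\cal F}_\kappa(n\lambda-u,n\lambda-v;g'),
\qquad g'=g+n\lambda-u-v .
\label{sears}
\end{equation}
To prove it, take $n$ formal variables $x_i$ and put $\tilde x_i=x_i/(x_i-1)$. In
the Cauchy identity (\ref{cauchy}), substitute $y=1-t$ and use
$1-x_iy_j=(1-x_i)(1-\tilde x_it_j)$. Comparing coefficients of $\Phi_\rho(t)$ gives
\[
\sum_\kappa(-1)^{|\rho|}\binom\kappa\rho[g]_\kappa\frac{P_\kappa(x)}{h_\kappa}
=\prod_i(1-x_i)^{-g}\,[g]_\rho\frac{P_\rho(\tilde x)}{h_\rho}
\]
for $g=m\lambda$ and every $m\ge n$. Each Taylor coefficient is a polynomial in
$g$, so this holds for all $g$. Multiplying by
$[u]_\rho[v]_\rho/([n\lambda]_\rho[g]_\rho)$ and summing over $\rho$, we get
\[
\sum_\kappa[g]_\kappa{\cal F}_\kappa(u,v;g)\frac{P_\kappa(x)}{h_\kappa}
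=\prod_i(1-x_i)^{-g}\,{}_2F_1(u,v;n\lambda;\tilde x).
\]
Since $1-\tilde x_i=(1-x_i)^{-1}$, Euler's transformation (\ref{euler}) says that
the right side is invariant under $(u,v,g)\to(n\lambda-u,n\lambda-v,g')$. This
proves (\ref{sears}).

By (\ref{morris}) and (\ref{EF}),
\[
I(0,\kappa)=M_N(A,B)\,{\cal F}_\kappa(\lambda N,\lambda N+1;\lambda N+1-B).
\]
The dual function in (\ref{sears}) is ${\cal F}_\kappa(\lambda,\lambda-1;A)$. By
(\ref{EF}) it equals the one-variable average
${\cal E}^{(1)}_{1-B,A}\Phi_\kappa(t,1^N)$. Hence
\begin{equation}
I(0,\kappa)=M_N\frac{[A]_\kappa}{[\lambda N+1-B]_\kappa}\sum_l\phi_l\frac{(1-B)_l}{(A)_l}
=M_N\frac{[A]_\kappa}{[\lambda N+1-B]_\kappa}\,\Gamma(A)\Gamma(B)\,K .
\label{Ipoch}
\end{equation}
Writing out the gamma functions gives (\ref{res2}). Under
$(\kappa,A,B)\to(\kappa+1,A-1,B+1)$ both sides of (\ref{res2}) are multiplied by
$(-1)^N$. Eqs.~(\ref{res2}) and (\ref{Ipoch}) therefore hold for all signatures,
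which proves Result 2.

\section{Thermodynamic Limit}
\label{sec:lim}

\subsection{Splitting the pseudo-Fermi sea}

Let $j_0=\lceil n/2\rceil$. For each state we choose the label $(\kappa,\alpha)$
with $\kappa_{j_0}=0$. A state is then specified by
$A\in(\pi\lambda-\Theta)/2\pi+\mathbb Z$ and by two partitions,
\[
\kappa^+=(\kappa_1,\dots,\kappa_{j_0-1}),\qquad
\kappa^-=(-\kappa_n,\dots,-\kappa_{j_0+1}).
\]
Using $(a)_{-r}=(-1)^r/(1-a)_r$ in the negative rows, we have
\[
\frac{[A]_\kappa}{[\lambda N+1-B]_\kappa}
=\frac{[A]_{\kappa^+}}{[\lambda N+1-B]_{\kappa^+}}\,
\frac{[B]_{\kappa^-}}{[\lambda N+1-A]_{\kappa^-}} .
\]
By (\ref{D}), the ratio $D_n(\kappa)/D_n(\kappa^+)D_n(\kappa^-)$ is a product over
pairs of one positive and one negative row. It telescopes into a product over
pairs of boxes. Put
\[
\zeta_A(\kappa)=\frac{[A]_\kappa^2}{A^2\,h_\kappa h'_\kappa},
\]
which is a polynomial in $A$ unless $\kappa$ is empty. Eqs.~(\ref{I}),
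(\ref{Ipoch}) and (\ref{eval}) then yield the exact formula
\begin{equation}
W=\frac nL\,\frac{\Gamma(1+\lambda N)}{\Gamma(1+\lambda n)}\,\Gamma(1+\lambda)^3\,
C_{A,N}^2\;\zeta_A(\kappa^+)\,\zeta_B(\kappa^-)\,X_NK^2 ,
\label{W}
\end{equation}
where
\begin{equation}
X_N=\prod_c\frac{(\lambda N+\lambda+c)(\lambda N+1+c)}{(\lambda N+1-B+c)^2}
\prod_{c'}\frac{(\lambda N+\lambda+c')(\lambda N+1+c')}{(\lambda N+1-A+c')^2}
\prod_{c,c'}\frac{w(\eta)\,w(\eta+2)}{w(\eta+1)^2}.
\label{XN}
\end{equation}
Here $c$ and $c'$ run over the contents of the boxes of $\kappa^+$ and $\kappa^-$,
and $\eta=\lambda N+c+c'$. Because $A+B=\lambda$, the factor in front of
$\zeta_A$ in (\ref{W}) equals
\begin{equation}
\rho_0\,\Gamma(1+\lambda)^3\big(C_A^2+o(1)\big)\,(\lambda N)^{-(A^2+B^2)/\lambda}.
\label{pref}
\end{equation}

Formula (\ref{W}) is indeterminate for $A=0$, $\kappa^+=\emptyset$ and for $B=0$,
$\kappa^-=\emptyset$. We call these states exceptional and treat them in
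Sect.~\ref{sec:exc}.

\subsection{Uniform bounds}

Put $\xi_\pm=|\kappa^\pm|/\lambda N$. If $k_j^0$ are the pseudo-momenta at
$\kappa=0$, then
\[
\sum_j(k_j-\alpha)^2-\sum_j(k_j^0)^2=\sum_j(\kappa_j-\alpha)^2
+\lambda\sum_{i<j}(\kappa_i-\kappa_j)\ge\frac{\lambda N}2\big(|\kappa^+|+|\kappa^-|\big).
\]
For the inequality we kept only the pairs $i\le j_0\le j$. The untwisted ground
state energies of $n$ and $N$ particles differ by $\frac12v_s^2(1+1/N)$. Hence
$\omega\ge v_s^2(\xi_++\xi_-)$. A bound on $\omega$ thus bounds $\xi_\pm$, and a
bound on $Q$ then bounds $A$ by (\ref{QE}). So we may fix $A$ and assume
$\xi_\pm\le R$. Constants below depend only on $\lambda$, $A$ and $R$.

Since $c,c'\ge-\lambda N/2$, the first product in (\ref{XN}) is
\begin{equation}
\exp\Big[\sum_c\frac{\lambda-1+2B}{\lambda N+c}+O(1/N)\Big],
\label{single}
\end{equation}
and likewise for the second. Both are bounded. In the third product
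$\eta\ge2\lambda$. The function $\tau=(\ln\Gamma)''$ is decreasing, so
\[
(\ln w)''(\eta)=-\eta^{-2}+\tau(\eta+\lambda)-\tau(\eta+1-\lambda)
<-\eta^{-2}+\tau(\eta)-\tau(\eta+1)=0 .
\]
The third product is therefore at most one, and $X_N=O(1)$.

Next, $\Phi_\kappa$ is a symmetric convex combination of monomials whose
exponents are dominated by $\kappa$. In each monomial the positive exponents add
up to at most $|\kappa^+|$, and the negative ones to at least $-|\kappa^-|$.
Consequently $\phi_l$ is a probability distribution, and by symmetry among the
$n$ variables,
\begin{equation}
\sum_{l>0}l\,\phi_{\pm l}\le|\kappa^\pm|/n\le\lambda\xi_\pm .
\label{mom}
\end{equation}
The coefficient of $\phi_l$ in (\ref{K}) is $O(|l|^{1-\lambda})$ for large $|l|$,
by the reflection formula. It vanishes for $l\le0$ if $A=0$, and for $l\ge0$ if
$B=0$. Thus
\begin{equation}
K=O(1);\qquad K=O(\xi_+)\ \text{ if }A=0;\qquad K=O(\xi_-)\ \text{ if }B=0 .
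\label{Kb}
\end{equation}

\subsection{Passage to the limit}
\label{sec:pass}

To a partition $\kappa$ of $d\ge1$ we assign $\xi=d/\lambda N$, $a_i=\kappa_i/d$
and $b_j=\kappa'_j/d$. We also assign the measure $\sigma_N$ that places mass
$2/\lambda N$ at $u=1+2c/\lambda N$ for each box. If $\xi$ and all $a_i,b_j$
converge, then $\sigma_N$ converges weakly to (\ref{sigma}), with uniformly
bounded support. Indeed, the first $M$ rows and columns produce the first $M$
intervals of each kind. All other boxes have $|u-1|\le2\xi\max(1,\lambda)/M$.

Consider a sequence of states whose parameters converge, with $\bar v_1^\pm>0$ in
the limit. Each box adds $\lambda N+2c+1$ to $\sum_jk_j^2$, so $Q$ and $\omega$
tend to (\ref{Qw}). All $\eta$ are of order $N$, and
$(\ln w)''(\eta)=-2\lambda\eta^{-2}+O(\eta^{-3})$. Together with (\ref{single})
this gives $X_N\to X$. By (\ref{OO}), each $\phi_l$ tends to the value defined by
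(\ref{phi}). Then $K$ converges too, by (\ref{mom}) and because its coefficients
are $o(|l|)$.

If instead $\bar v_1^+<0$ or $\bar v_1^-<0$ in the limit, the restriction on the
lengths of $\kappa^\pm$ eventually fails. This is the origin of the indicator in
$\Pi_A$.

By (\ref{zsum}), the total $\zeta_A$-weight of the partitions of $d$ is
asymptotic to $d^{A^2/\lambda-1}/\lambda\Gamma(1+A^2/\lambda)$. The conditional
law of $(a,b)$ tends to ${\cal Z}_A$. On $\varepsilon\le\xi\le R$ the measure
$(\lambda N)^{-A^2/\lambda}\zeta_A$ therefore converges weakly to $\Pi_A$ without
its indicator. The set $\bar v_1=0$ is null for this limit, since $\xi$ has a
density and is independent of $b_1$.

Let $\chi(Q,\omega)$ be continuous with compact support. We have shown that
$\chi X_NK^2$, with the length restriction imposed, is uniformly bounded. It
converges along every convergent sequence of parameters whose limit avoids a null
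set. By the extended continuous mapping theorem and (\ref{pref}), the part of
$\int\chi\,dS_N$ with $\xi_\pm\ge\varepsilon$ converges to the corresponding part
of (\ref{G2}).

It remains to show that small $\xi_\pm$ carry no extra weight. For $A\ne0$, the
sum of $(\lambda N)^{-A^2/\lambda}\zeta_A$ over $\xi\le\varepsilon$, including the
empty partition, is $O(\varepsilon^{A^2/\lambda}+N^{-A^2/\lambda})$. For $A=0$ the
sum over nonempty partitions diverges logarithmically. However, (\ref{Kb})
supplies a factor $\xi^2$, and
\[
\sum_{1\le d\le\varepsilon\lambda N}\frac1d\Big(\frac d{\lambda N}\Big)^2=O(\varepsilon^2).
\]
The same estimates with $\varepsilon=R$ bound the sum over the other partition.
Letting $\varepsilon\to0$, we conclude that the non-exceptional states give
exactly (\ref{G2}).

\subsection{The exceptional states}
\label{sec:exc}

Let $A=0$ and $\kappa^+=\emptyset$, which requires $\Theta\equiv\pi\lambda$. The
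factor $1/\Gamma(1+\kappa_N)$ in (\ref{res2}) forces $\kappa=(0^N,-r)$ with
$r\ge0$. Neither $U_{0,\lambda}$ nor $\Phi_\kappa(1,z)$ contains positive powers
of the $z_j$. By rotation invariance only their constant terms contribute to
(\ref{I}). Hence $I=1/P_{(r)}(1^n)=(\lambda)_r/(n\lambda)_r$, and
\[
W=\frac1L\,\frac{\Gamma(r+\lambda)}{\Gamma(r+1)}\,
\frac{\Gamma(r+\lambda N+1)}{\Gamma(r+\lambda N+\lambda)},\qquad
Q=-\frac{2\pi}L\Big(r+\frac{\lambda n}2\Big),\qquad
\omega=\frac{Q^2-v_s^2}2 .
\]
With $r=\lambda N(v-1)/2$ this is a Riemann sum for the $\epsilon_+$ term of
(\ref{G1}). The terms $r\le\varepsilon N$ contribute
$O(\varepsilon^\lambda+N^{-\lambda})$. The case $B=0$ is the mirror image. This
establishes the convergence of $S_N$.

\subsection{Regularity of the limit}

Let $\psi^\dagger(g)=\int g(x)\psi_x^\dagger\,dx$. The wavefunction
$\psi^\dagger(g)|0\rangle$ is bounded pointwise by the one obtained from the Bose
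field and $|g|$. The Bose commutation relation then gives
\[
\int|\hat g(Q)|^2\,dS_N=\|\psi^\dagger(g)|0\rangle\|^2\le\|g\|_2^2+\rho_0\|g\|_1^2 .
\]
Take $g=e^{iQ_0x}{\bf 1}_{[0,1]}$. It follows that the strip $|Q-Q_0|\le1$ has
mass bounded uniformly in $N$ and $Q_0$. The convergence of $S_N$ thus extends to
Schwartz functions, and $G_{\rm p}$ converges as a tempered distribution.

At fixed $A$ and fixed points of $\Omega$, (\ref{Qw}) reads
\[
\omega=2v_s^2\sum_\pm(\xi_\pm+\beta_\pm\xi_\pm^2),\qquad
\beta=\sum_ia_i^2-\lambda\sum_jb_j^2 .
\]
The jacobian of $(\xi_+,\xi_-)\mapsto(Q,\omega)$ is proportional to
$1+\beta_+\xi_++\beta_-\xi_-$, which is nonzero almost everywhere. Since
$(\xi_+,\xi_-)$ has a density, so does $(Q,\omega)$. This completes the proof of
Result 3.

\subsection{The case $\lambda=p/q$, $\Theta=\pi\lambda$}

With the label $\alpha=\lambda/2$ we have $A=0$ and $B=\lambda$. Then (\ref{res2})
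vanishes unless $\kappa_N\ge0$ and $\kappa_{q+1}\le p$. The middle entry is
therefore some $s\in\{0,\dots,p\}$, and only the terms $A=s$ occur in (\ref{G2}).

By Appendix B, ${\cal Z}_s$ describes $q$ particles and $p-s$ holes, and
${\cal Z}_{\lambda-s}$ describes one particle and $s$ holes. Both have densities
on the corresponding simplices. The argument of Sect.~\ref{sec:pass} still
applies if $\chi$ is multiplied by a bounded continuous function of the
parameters. Hence no limiting weight of $G_{\rm p}^{(2)}$ sits where two
velocities coincide or where one equals $\pm1$. It suffices to evaluate $W$ on
compact subsets of the domain in (\ref{res4}), where Stirling's formula holds
uniformly.

For this we keep the label $\alpha=\lambda/2$. The derivation of (\ref{W}) did
not use the position of the cut, so it holds with $\kappa^-=(r)$ and
$C_{0,N}=1$. The velocities are given by
\[
r\simeq\tfrac12\lambda N(|v_0|-1),\qquad
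\kappa^+_i\simeq\tfrac12\lambda N(v_i-1),\qquad
(\kappa^+)'_j\simeq\tfrac12N(1-\bar v_j).
\]
The limits (\ref{X}) and (\ref{phi}) remain valid, since $1+u$ and $u+u'$ stay
away from zero. Because $p=q\lambda$,
\[
\Sigma(y):=\exp\int\frac{\sigma_+(du)}{y+u}
=\frac{\prod_{i=1}^q(y+v_i)}{\prod_{j=1}^p(y+\bar v_j)^{1/\lambda}},
\qquad
X=\Big(\frac{1+|v_0|}2\Big)^{\lambda-1}\Sigma(1)^{\lambda-1}\,\Sigma(|v_0|)^{2\lambda}.
\]
We combine this with (\ref{hook}) and with
$\zeta_\lambda((r))=(\lambda)_r/\lambda^2r!$. The weight per unit volume of
velocity space, apart from $K^2$, then tends to
\[
2^{2-2\lambda}\,\Gamma(\lambda)^2\,C\,|F^{(0)}|^2 .
\]

The function (\ref{phi}) is now
$\phi(z)=(y+1)^\lambda\prod_j(y-\bar v_j)/\prod_{i=0}^q(y-v_i)^\lambda$. It is
analytic near $|z|=1$, so
\[
K=\frac{1-\lambda}{\Gamma(\lambda)}\sum_{l\ge1}\frac{(2-\lambda)_{l-1}}{(l-1)!}\,\phi_l
=\frac{1-\lambda}{\Gamma(\lambda)}\oint_{|z|=1+\varepsilon}
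\phi(z)\,(1-1/z)^{\lambda-2}\,\frac{dz}{2\pi iz^2}.
\]
We have $1-1/z=2/(y+1)$ and $dz/z^2=-2\,dy/(y+1)^2$. The circle maps to a
clockwise contour in ${\rm Re}\,y>0$ around $v_1,\dots,v_q$. The powers of $y+1$
cancel, leaving $K=-2^{\lambda-1}F^{(1)}/\Gamma(\lambda)$. This proves Result 4.

\section{Conclusion}

We have computed the advanced single-particle Green's function of the CSM for all
couplings and all statistics. The factor that prevents its form factors from
being products is a fixed linear functional of $\Phi_\kappa(z,1^N)$, already at
finite $N$. The derivative found by ZH and the contour integral proposed by SLP
are limits of this functional.

The sharp branch comes from states in which the pseudo-Fermi sea of the original
$N$ particles is left undisturbed. The boundary conditions permit this for a
left-mover only if $\Theta\equiv\pi\lambda$, and for a right-mover only if
$\Theta\equiv-\pi\lambda$. In particular, a boson added to the ground state has a
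sharp branch if and only if $\lambda$ is an even integer.

Two limitations remain. For generic parameters the integral (\ref{G2}) is
infinite-dimensional, with ${\cal Z}_A$ specified by its moments. Also, while
Result 1 gives every form factor entering the two-particle and
finite-temperature Green's functions at finite $N$, we have not taken the
thermodynamic limit of those functions.

\section*{Appendix A: Results on Jack Polynomials}

{\it Algebraic formulas} \cite{mac,oo97}. The polynomial $P_\kappa$ has
nonnegative coefficients and contains only monomials dominated by $\kappa$. For a
partition,
\begin{equation}
P_\kappa(1^n)=\frac{[n\lambda]_\kappa}{h'_\kappa},\qquad
D_n(\kappa)=\frac{[n\lambda]_\kappa\,[(n-1)\lambda+1]_\kappa}{h_\kappa h'_\kappa}.
\label{eval}
\end{equation}
Let $\Delta(s)=\prod_{i<j}(s_i-s_j)$, and let $s$ be the pseudo-momenta of $\nu$.
In terms of $\Phi$, the branching and Pieri rules are
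\begin{align}
\Phi_\kappa(1,z)&=\frac{\Gamma(n\lambda)}{\Gamma(\lambda)^n}
\prod_{a<b}\frac{\Gamma(k_a-k_b+1-\lambda)}{\Gamma(k_a-k_b+\lambda)}
\sum_{s\in J_1\times\dots\times J_N}\Delta(s)\prod_{i,a}f(|s_i-k_a|)\;\Phi_\nu(z),
\label{branch}\\
\prod_j(1-z_j)\,\Phi_\nu&=\sum_{e\in\{0,1\}^N}(-1)^{|e|}
\frac{\Delta(s+\lambda e)}{\Delta(s)}\,\Phi_{\nu+e}.
\label{pieri}
\end{align}
The coefficient in (\ref{pieri}) vanishes when $\nu+e$ is not a signature. The
binomial and Cauchy formulas are
\begin{align}
\Phi_\kappa(1-t)&=\sum_{\rho\subset\kappa}(-1)^{|\rho|}\binom\kappa\rho\Phi_\rho(t),
\label{binom}\\
\prod_i\prod_{j=1}^m(1-x_iy_j)^{-\lambda}
&=\sum_\kappa[m\lambda]_\kappa\frac{P_\kappa(x)}{h_\kappa}\,\Phi_\kappa(y).
\label{cauchy}
\end{align}
The coefficients $\binom\kappa\rho$ do not depend on the number of variables. The
series ${}_2F_1(u,v;g;x)=\sum_\rho[u]_\rho[v]_\rho P_\rho(x)/([g]_\rho h_\rho)$
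obeys Euler's transformation \cite{yan,book},
\begin{equation}
{}_2F_1(u,v;g;x)=\prod_i(1-x_i)^{g-u-v}\,{}_2F_1(g-u,g-v;g;x).
\label{euler}
\end{equation}

{\it Integrals.} Let ${\cal E}^{(m)}_{a,b}$ be the normalized average on
$[0,1]^m$ with weight
\[
|\Delta(t)|^{2\lambda}\prod_jt_j^{a-(m-1)\lambda-1}(1-t_j)^{b-a-(m-1)\lambda-1}.
\]
For a partition $\nu$ one has \cite{kadell97,kaneko}
\begin{equation}
{\cal E}^{(m)}_{a,b}\,\Phi_\nu=[a]_\nu/[b]_\nu .
\label{kadell}
\end{equation}
This defines ${\cal E}$ on symmetric polynomials for generic $a,b$. The version
on the circle, valid for any $A+B>-1$, is \cite{book}
\begin{equation}
\langle U_{A,B}\Phi_\nu\rangle_N=M_N(A,B)\,{\cal E}^{(N)}_{-B,\,1+A+\lambda(N-1)}\Phi_\nu,
\quad
M_N=\prod_{j=0}^{N-1}\frac{\Gamma(1+A+B+j\lambda)\Gamma(1+j\lambda)}
{\Gamma(1+A+j\lambda)\Gamma(1+B+j\lambda)} .
\label{morris}
\end{equation}
The Hua-Kadell integral \cite{kadell93} states that, for partitions $\mu$ and $\nu$,
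\begin{equation}
{\cal E}^{(N)}_{a,\,a+N\lambda}(\Phi_\mu\Phi_\nu)=\prod_{i,j=1}^N
\frac{(a+\lambda(N+1-i-j))_{\mu_i+\nu_j}}{(a+\lambda(N+2-i-j))_{\mu_i+\nu_j}} .
\label{hua}
\end{equation}

{\it Limit theorems.} By Proposition 1.1 of Ref.~\cite{bo}, for $d\ge1$,
\begin{equation}
\sum_{|\kappa|=d}\zeta_A(\kappa)=\frac{(1+A^2/\lambda)_{d-1}}{\lambda\,d!}.
\label{zsum}
\end{equation}
The normalized weights satisfy the coherency relation of Proposition 1.5 there.
Both statements are rational identities in $A$ and persist at $A=0$. Theorems 1.6
and 1.8 of that paper, which come from Ref.~\cite{koo}, apply to any coherent
family of probability measures. They say that the joint law of
$(\kappa_i/d,\kappa'_j/d)$ converges as $d\to\infty$, in the product topology, to
the unique probability measure ${\cal Z}_A$ on $\Omega$ with
\begin{equation}
\int_\Omega P_\kappa\,d{\cal Z}_A
=\frac{\lambda\,h_\kappa\,\zeta_A(\kappa)}{(1+A^2/\lambda)_{|\kappa|-1}},
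\qquad\kappa\ne\emptyset .
\label{moments}
\end{equation}
Here $P_\kappa$ is evaluated at the power sums $p_1=1$ and
$p_r=\sum_ia_i^r+(-\lambda)^{r-1}\sum_jb_j^r$ for $r\ge2$.

Finally, take signatures of length $n\to\infty$ such that
$\kappa_i^\pm/n\to\lambda\xi_\pm a_i^\pm$,
$(\kappa^\pm)'_j/n\to\lambda\xi_\pm b_j^\pm$ and
$|\kappa^\pm|/n\to\lambda\xi_\pm$. Theorem 1.1 of Ref.~\cite{oo98} states that,
uniformly on $|z|=1$,
\begin{equation}
\Phi_\kappa(z,1^{n-1})\to\prod_\pm e^{\gamma_\pm(z^{\pm1}-1)}
\prod_i\frac{1+\lambda\xi_\pm b_i^\pm(z^{\pm1}-1)}{\big(1-\xi_\pm a_i^\pm(z^{\pm1}-1)\big)^\lambda},
\label{OO}
\end{equation}
where $\gamma=\lambda\xi\,(1-\sum_i(a_i+b_i))$. Inserting (\ref{sigma}) into
(\ref{phi}) gives the same function.

\section*{Appendix B: Partitions in a Hook}

Let $\lambda=p/q$ and $A=\lambda q'-p'$, with $1\le q'\le q$ and $0\le p'\le p$.
The cases needed are $(q',p')=(q,p-s)$ and $(1,s)$. The box $(q'+1,p'+1)$ has
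$A+c=0$. So $\zeta_A(\kappa)$ vanishes unless $\kappa$ lies in the union of the
first $q'$ rows and the first $p'$ columns.

Cut such a $\kappa$ into three pieces: its part inside the $q'\times p'$
rectangle, the rows $x_i=\max(\kappa_i-p',0)$ to the right of the rectangle, and
the columns $y_j=\max(\kappa'_j-q',0)$ below it. By (\ref{eval}) and (\ref{D}),
the boxes on the right contribute to $\zeta_A$ the factor
\[
\frac{[\lambda q']_x^2}{h_xh'_x}=D_{q'}(x)\frac{[\lambda q']_x}{[\lambda(q'-1)+1]_x}
\simeq\Delta(x)^{2\lambda}\prod_{i=1}^{q'}\frac{\Gamma(\lambda)}{\Gamma(i\lambda)^2}\,x_i^{\lambda-1}.
\]
The last form holds when the $x_i$ and their differences are large. By
transposition, the boxes below give the same expression with $(x,q',\lambda)$
replaced by $(y,p',1/\lambda)$. A box $(i,j)$ of $\kappa$ inside the rectangle has
both hook lengths equal to $x_i+\lambda y_j+O(1)$.

For $A=0$ and $(q',p')=(q,p)$, the contents of the rectangle, with the box
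$(1,1)$ omitted, multiply to
$\prod_{i=1}^q\Gamma(i\lambda)/\prod_{i=1}^{q-1}\Gamma(-i\lambda)$. Hence
\begin{equation}
\zeta_0(\kappa)\simeq
\frac{\Gamma(\lambda)^q\,\Gamma(1/\lambda)^p}
{\prod_{j=1}^p\Gamma(j/\lambda)^2\prod_{i=1}^{q-1}\Gamma(-i\lambda)^2}\;
\frac{\Delta(x)^{2\lambda}\Delta(y)^{2/\lambda}\prod_ix_i^{\lambda-1}\prod_jy_j^{1/\lambda-1}}
{\prod_{i,j}(x_i+\lambda y_j)^2}.
\label{hook}
\end{equation}

The same decomposition gives a bound for every $\kappa$ in the hook. With
$\hat x_i=1+x_i$ and $\hat y_j=1+y_j$,
\[
\zeta_A(\kappa)\le{\rm const}\times
\frac{\prod_{i<j}\hat x_i^{2\lambda}\prod_{i<j}\hat y_i^{2/\lambda}
\prod_i\hat x_i^{\lambda-1}\prod_j\hat y_j^{1/\lambda-1}}
{\prod_{i,j}\max(\hat x_i,\hat y_j)^2}.
\]
A box $(i,j)$ of the rectangle that is missing from $\kappa$ does no harm, since
then $\hat x_i=\hat y_j=1$. Only a bounded number of partitions share the same
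$(x,y)$.

The right side is homogeneous of degree $A^2/\lambda-q'-p'$. It is a monomial in
each region where the variables have a fixed order. Consider any number of the
smallest variables, comprising $i$ rows and $j$ columns. Their total degree,
including the volume element, is
\[
\lambda i^2+j^2/\lambda-2ij=(\lambda i-j)^2/\lambda .
\]
This is positive for every nonempty proper subset, because $p$ and $q$ are
coprime. The bound is therefore integrable on the simplex
$\sum_i\hat x_i+\sum_j\hat y_j=1$.

The bound changes by at most a constant factor across a lattice cell, so it
dominates the lattice sums as well. After division by (\ref{zsum}), it follows
that ${\cal Z}_A$ is absolutely continuous on the simplex
$\sum_{i\le q'}a_i+\sum_{j\le p'}b_j=1$.

\end{document}
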